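\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title[Sharp maximal inequalities for $1<p<2$]{Sharp maximal inequalities
for martingales and non-negative submartingales in the range $1<p<2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $1<p<2$ we find the least constant $C_p$ such that
\[
\Bigl\|\sup_{n\ge0}|g_n|\Bigr\|_p\le C_p\|f\|_p
\]
whenever $f$, $g$ are Hilbert-space-valued martingales with
$|dg_n|\le|df_n|$ for all $n$. This answers a question of Os\k{e}kowski,
who settled the case $p\ge2$. The constant is described by a system of
three ordinary differential equations. It equals Doob's constant $p/(p-1)$
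when $p\ge8/5$ and is strictly larger when $p<3/2$. If $f$ is a
non-negative submartingale and $g$ is $\alpha$-strongly subordinate to $f$,
$0<\alpha\le1$, we show that the best constant is $(\alpha+1)p$ for
$(\alpha+4)/(\alpha+2)\le p<2$. Both results carry over to stochastic
integrals.
\end{abstract}

\maketitle

\section{Introduction}

Let $(\Omega,\F,\mathbb P)$ be a probability space with a filtration
$(\F_n)_{n\ge0}$, and let $\cH$ be a separable real Hilbert space with norm
$|\cdot|$. For an adapted integrable sequence $f$ we write $df_0=f_0$,
$df_n=f_n-f_{n-1}$, and
\[
f_n^*=\max_{j\le n}|f_j|,\qquad f^*=\sup_n|f_n|,\qquad
\|f\|_p=\sup_n\|f_n\|_p .
\]
A sequence $g$ is \emph{differentially subordinate} to $f$ if
$|dg_n|\le|df_n|$ almost surely for all $n\ge0$. It is a \emph{$\pm1$
transform} of $f$ if $dg_n=\varepsilon_n\,df_n$ with deterministic signs
$\varepsilon_n$. It is \emph{$\alpha$-strongly subordinate} to $f$ (see
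\cite{B94,Choi}) if it is differentially subordinate to $f$ and
\[
|\E(dg_{n+1}|\F_n)|\le\alpha|\E(df_{n+1}|\F_n)|,\qquad n\ge0 .
\]
Best constants are understood over all filtered probability spaces. Put
$p^*=\max\{p,p/(p-1)\}$. Two earlier results form the background of this
paper.

\begin{theorem}[Burkholder \cite{B84,B91}]\label{thB}
If $f$, $g$ are martingales and $g$ is differentially subordinate to $f$,
then $\|g\|_p\le(p^*-1)\|f\|_p$ for $1<p<\infty$, and the constant is
optimal.
\end{theorem}

\begin{theorem}[Os\k{e}kowski \cite{O11}]\label{thO}
Let $p\ge2$ and let $f$, $g$ be real-valued.

{\rm(i)} If $f$, $g$ are martingales and $g$ is differentially subordinate
to $f$, then $\|g^*\|_p\le p\|f\|_p$.

{\rm(ii)} If $f$ is a non-negative submartingale and $g$ is
$\alpha$-strongly subordinate to $f$, $\alpha\in[0,1]$, then
$\|g^*\|_p\le(\alpha+1)p\|f\|_p$.

\noindent Both constants are optimal.
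\end{theorem}

The case $1<p<2$ is posed as an open problem in \cite{O11}. For
martingales, Theorem~\ref{thB} and Doob's inequality give the upper bound
$p/(p-1)^2$, and the choice $g=f$ gives the lower bound $p/(p-1)$. Sharp
relatives with $f^*$ on the right-hand side can be found in
\cite{B97,O09,O11b,O13} and in the monograph \cite{Obook}. To our knowledge,
the best constant in $\|g^*\|_p\le C\|f\|_p$ has not been found for any
$p\in(1,2)$.

We determine it for all such $p$. From now on
\[
1<p<2,\qquad q=2-p,\qquad p^*=p/(p-1).
\]
Consider the following system for three functions $k$, $b$, $w$ of
$t\in[a,1]$:
\begin{equation}\label{ode}
\begin{gathered}
k'=\frac kb,\qquad b'=p-1-\frac{qk}{b}+\frac{2(b+k)}{t+w},\\
w'=-\frac kb+\frac{(t-w)(1+k+w)}{(t+w)(b-qw)} .
\end{gathered}
\end{equation}
A solution is called \emph{admissible} if
\begin{equation}\label{adm}
b(1)\ge q\,(1+w(1)).
\end{equation}
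Let $\cT=\{(\kappa,a):\kappa>0,\ a>0,\ \kappa+a\le1\}$. By
Lemma~\ref{lemode} below, each point of $\cT$ determines a solution with
\begin{equation}\label{init}
k(a)=\kappa,\qquad b(a)=qa,\qquad w(a)=a .
\end{equation}
We call the point admissible if this solution is. Finally, set
\begin{equation}\label{Cp}
\begin{gathered}
G(\kappa,a)=\frac{\kappa+qa}{(p-1)\kappa^{p-1}a\,(1-(p-1)a)},\\
C_p=\min\{G(\kappa,a)^{1/p}:(\kappa,a)\in\cT\text{ is admissible}\}.
\end{gathered}
\end{equation}

\begin{theorem}\label{main}
Let $1<p<2$. If $f$, $g$ are $\cH$-valued martingales and $g$ is
differentially subordinate to $f$, then
\begin{equation}\label{in1}
\|g^*\|_p\le C_p\|f\|_p .
\end{equation}
The constant cannot be lowered, even for $\pm1$ transforms of real
martingales. Moreover:

{\rm(i)} $C_p\ge p^*$, with equality if and only if the point
$(1/p^*,1/p)$ is admissible;

{\rm(ii)} $C_p=p^*$ for $8/5\le p<2$;

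{\rm(iii)} for $1<p<3/2$ we have
$\displaystyle C_p\ge\frac{p^*}{1-(\sqrt{4-2p}-1)^2}>p^*$.
\end{theorem}

In view of Theorem~\ref{thO}(i), the best constant is therefore $p^*$ for
all $p\ge8/5$, but this formula fails near $p=1$. Our second result
concerns submartingales.

\begin{theorem}\label{sub}
Let $1<p<2$ and $\alpha\in[0,1]$. Suppose that $f$ is a non-negative
submartingale and $g$ is $\cH$-valued and $\alpha$-strongly subordinate to
$f$.

{\rm(i)} If $p\ge(\alpha+4)/(\alpha+2)$, then
\begin{equation}\label{in2}
\|g^*\|_p\le(\alpha+1)p\,\|f\|_p .
\end{equation}
The constant is optimal, even for real $g$ and with $\|f^*\|_p$ in place of
$\|f\|_p$.

{\rm(ii)} If $\alpha=0$, then \eqref{in1} holds. For no $\alpha\in[0,1]$
does it hold with a constant smaller than $C_p$.
\end{theorem}

For $\alpha=1$, part (i) covers $p\ge5/3$. By part (ii), \eqref{in2} is
false when $p<(\alpha+2)/(\alpha+1)$.

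Some questions remain. We do not find the submartingale constant for
$\alpha>0$ and $p<(\alpha+4)/(\alpha+2)$, nor the martingale constant with
$\|f^*\|_p$ on the right. Also, although \eqref{Cp} applies to every $p$, we
do not prove that the passage from $C_p>p^*$ to $C_p=p^*$ happens at a
single point of $[3/2,8/5]$. A rough numerical integration, not used below,
suggests a single transition near $1.52$.

As in \cite{O11}, we follow Burkholder's approach \cite{B97} and look for a
special function on a strip. Ours is an envelope of quadratic polynomials.
It is linear along segments of slopes $\pm1$ that meet on a curve, a pattern
studied for other boundary problems by Vasyunin and Zatitskii under the name
of a herringbone \cite{VZ,V}. We obtain its concavity by writing it as an
integral of translates of Burkholder's weak-type function; for this
integration method see \cite{Obook}.

Section~\ref{s2} deals with the system \eqref{ode}, and Section~\ref{s3}
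with the special function. The inequalities are proved in Section~\ref{s4}
and their sharpness in Section~\ref{s5}. Section~\ref{s6} treats stochastic
integrals.

\section{A system of differential equations}\label{s2}

We need initial data more general than \eqref{init}, namely
\begin{equation}\label{data}
\begin{gathered}
0<a<1,\qquad k(a)>0,\qquad b(a)\ge qa,\\
-a<w(a)\le a,\qquad k(a)+w(a)\ge0 .
\end{gathered}
\end{equation}
The system is singular at $t=a$ exactly in the case \eqref{init}.
Throughout, we write
\[
X=k+w,\qquad Z=k+b/q,\qquad L=(t+w)/2 .
\]
Condition \eqref{adm} then reads $Z(1)\ge X(1)+1$.

\begin{lemma}\label{lemode}
For any data \eqref{data} there is a unique Lipschitz triple $(k,b,w)$ on
$[a,1]$ which, on $(a,1]$, is of class $C^1$ and satisfies \eqref{ode},
$k>0$, $b>qt$ and $|w|<t$. Extended by constants to $[0,a]$, it depends
continuously on the data in the uniform norm. On $(a,1]$ we have $X'>0$ and
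\begin{equation}\label{delta}
(b-qt)'\ge p-1+\frac{b-qt}{t}\Bigl(1+\frac kb\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Put $\delta=b-qt$ and $e=t-w$, so that $b-qw=\delta+qe$.

\emph{Step 1: existence.} Assume first that $\delta(a)>0$. Consider the
local solution for as long as $k>0$, $\delta>0$ and $t+w>0$. If $e=0$, then
$e'=1+k/b>0$. Hence $e>0$ for $t>a$, and so $X'>0$. The inequality
$t+w\le2t$ gives \eqref{delta}. If $w\le0$, then $e/(b-qw)\ge t/b$, and
therefore
\[
w'\ge\frac{t(1+w)-kw}{b(t+w)}>0 .
\]
Thus $w\ge\min\{w(a),0\}$, and $t+w$ stays away from $0$. Since
$0\le e/(\delta+qe)\le1/q$, the right-hand sides of \eqref{ode} are bounded
by a constant times $1+k+b$. So the solution exists on $[a,1]$. Its
Lipschitz constant is locally bounded on the whole set \eqref{data}.

If $\delta(a)=0$, approximate by data with $\delta(a)>0$ and apply the
Arzel\`a--Ascoli theorem. The limit satisfies $\delta\ge(p-1)(t-a)$ and
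$e\ge0$, so it solves \eqref{ode} on $(a,1]$. There $e>0$, because $e'>0$ at
any zero of $e$.

\emph{Step 2: uniqueness and continuity.} Only the singular case needs an
argument. Take two solutions with the same data and let
\[
n(t)=\max_{[a,t]}\bigl(|k_1-k_2|+|\delta_1-\delta_2|+|e_1-e_2|\bigr).
\]
The equations for $k$ and $\delta$ have Lipschitz right-hand sides. In
particular, $|\delta_1-\delta_2|\le c(t-a)n(t)$. The third equation is
\[
e'=1+\frac kb-\psi\cdot\frac{1+X}{t+w},\qquad \psi=\frac e{\delta+qe}.
\]
Here $\psi$ is bounded and increasing in $e$, and
$|\psi_\delta|\le1/(q\delta)\le c/(t-a)$. Hence $|e_1-e_2|'\le cn$ almost
everywhere. It follows that $n(t)\le c\int_a^tn$, and so $n=0$. Uniqueness
and the Arzel\`a--Ascoli theorem give continuous dependence.
\end{proof}

\begin{lemma}\label{lemG}
{\rm(i)} A solution with $(p-1)\log(1/a)\ge q$ is admissible.

{\rm(ii)} If a point of $\cT$ is not admissible, then $X(1)>p-1$.

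{\rm(iii)} We have $G\ge(p^*)^p$ on $\cT$, with equality only at
$(1/p^*,1/p)$. The minimum in \eqref{Cp} exists.

{\rm(iv)} For $K>(p^*)^p$, the set $\{G=K\}\cap\cT$ is an arc. Its ends lie
on the line $\kappa+a=1$, one with $a<1/p$ and the other with $a>1/p$.
\end{lemma}

\begin{proof}
(i) By \eqref{delta}, $((b-qt)/t)'\ge(p-1)/t$. Hence
$b(1)-q\ge q>qw(1)$.

(ii) We have $qw(1)>b(1)-q\ge(p-1)(1-a)$. If $X(1)\le p-1$, then
$a<X(a)<p-1$, so $1-a>q$. This gives $X(1)>w(1)>p-1$, a contradiction.

(iii) With $\theta=\kappa/a$,
\[
(p-1)G=\frac{\theta+q}{\theta^{p-1}}\cdot\frac1{a^{p-1}(1-(p-1)a)},
\qquad\theta>0,\quad 0<a<\frac1{p-1}.
\]
Each factor strictly decreases and then strictly increases, and tends to
infinity at both ends of its interval. The minima are at $\theta=p-1$ and
$a=1/p$, where $G=(p^*)^p$. In particular, the sublevel sets of $G$ in $\cT$
are compact. The admissible points form a closed subset of $\cT$ by
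Lemma~\ref{lemode}, and this subset is non-empty by (i).

(iv) In the $(\theta,a)$-plane, $G$ strictly increases to infinity along
each ray from $(p-1,1/p)$. So $\{G=K\}$ is a Jordan curve around this point,
and it has points with $\kappa+a<1$ and points with $\kappa+a>1$. On the
line $\kappa+a=1$ we have $1/G=(p-1)a(1-a)^{p-1}$. This takes the value
$1/K$ exactly once on each side of $a=1/p$.
\end{proof}

\begin{lemma}\label{lem85}
If $p\ge8/5$, then $(1/p^*,1/p)$ is admissible.
\end{lemma}

\begin{proof}
Suppose it is not, and put $v=(b-qt)/(qt)$. Then $v(a)=0$ and
$v(1)<w(1)<1$. By \eqref{delta},
\begin{equation}\label{vv}
tv'\ge\frac1q\Bigl(p-1+\frac kt\cdot\frac v{1+v}\Bigr).
\end{equation}
Hence $v<1$ on $[a,1]$, so $b<2qt<t$. This gives $k'>k/t$, and thus
$k\ge(p-1)t$.

If $t>a$ and $t-w\le(t-a)/3$, then $w>0$ and
\[
b-qw\ge(p-1)(t-a)+q(t-w)\ge2(t-w).
\]
At such a point, since $t\ge1/p$,
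\[
w'\le-\frac kt+\frac{1+k+w}{2(t+w)}\le-\frac kt+\frac{1+k}{2t}
\le\frac p2-\frac{p-1}2=\frac12 .
\]
So the function $t-w-(t-a)/3$ vanishes at $a$ and has a positive derivative
wherever it is non-positive. It is therefore non-negative, and
$v(1)<w(1)\le7/8$.

On the other hand, \eqref{vv} gives
$tv'\ge\frac{p-1}q\cdot\frac{1+2v}{1+v}$. Integrating, we get
\[
0.7>\frac7{16}+\frac14\log\frac{11}4
\ge\int_0^{v(1)}\frac{1+s}{1+2s}\,ds
\ge\frac{p-1}q\log p\ge\frac32\log\frac85>0.7,
\]
which is absurd.
\end{proof}

Lemmas~\ref{lemG}(iii) and~\ref{lem85} prove parts (i) and (ii) of
Theorem~\ref{main}.

\section{The special function}\label{s3}

We use two types of initial data, each with an associated constant $K$.

\emph{Type I.} The data are \eqref{init} with $(\kappa,a)\in\cT$, and
$K=G(\kappa,a)$.

\emph{Type II.} Here $0<\alpha\le1$ and $p\ge(\alpha+4)/(\alpha+2)$, that
is, $(p-1)\alpha\ge2q$. We put $a=1/((\alpha+1)p)$, take $\kappa<a$ close to
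$a$, and set
\[
\begin{gathered}
k(a)=\kappa,\qquad b(a)=(p-1)\alpha a-q\kappa,\qquad w(a)=-\kappa,\\
K=\frac{\kappa+\alpha a}
{\kappa^{p-1}\bigl(a-\frac p2a^2+\frac q2\kappa^2-(p-1)\alpha a\kappa\bigr)}.
\end{gathered}
\]
These data satisfy \eqref{data}. The solution is admissible by
Lemma~\ref{lemG}(i), because $(p-1)\log(1/a)\ge2q\log(5/3)>q$. Note that
\begin{equation}\label{Klim}
K\to[(\alpha+1)p]^p\qquad\text{as }\kappa\uparrow a .
\end{equation}

Let $S=[0,\infty)\times[0,1]$. For a differentiable function $\phi$ on $S$,
write
\[
N\phi(x)=p\phi(x,1)-x\phi_x(x,1)-\phi_y(x,1).
\]
For $a\le t\le1$ define $M=Kp(p-1)k^{p-1}/(b+k)$ and
\[
Q_t(x,y)=1-Kk^p-Kpk^{p-1}(x-k)+\frac M2\bigl[(y-1+t)^2-(x-k)^2\bigr].
\]
This polynomial is tangent to $1-Kx^p$ at the point $F_t=(k,1-t)$. We also
put
\[
O_t=(\xi,\eta)=(k+L,\,1-t+L),\qquad T_t=(X,1).
\]
The segment $F_tO_t$ has slope $1$. The segment $T_tO_t$ has slope $-1$ and
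height $1-\eta=(t-w)/2$.

\begin{lemma}\label{lemQ}
We have $M'=-M/L$ and
\begin{gather}
\partial_tQ_t=\frac M{2L}\bigl[(x-\xi)^2-(y-\eta)^2\bigr],\label{dQ}\\
NQ_t(x)=\frac{qM}2\bigl[(x-Z)^2-(X-Z)^2\bigr].\label{NQ}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{ode}, $(b+k)'/(b+k)=(p-1)k'/k+1/L$, which gives the formula for
$M'$. Since $(Kp(p-1)k^{p-2}-M)k'=M$, we obtain
\[
\partial_tQ_t=-M(x-k)+M(y-1+t)-\frac M{2L}\bigl[(y-1+t)^2-(x-k)^2\bigr].
\]
This is \eqref{dQ}. Next, a direct computation shows that
\[
NQ_t(x)=p+M\Bigl[\frac q2(x-k)^2-b(x-k)+\frac p2t^2-t\Bigr].
\]
This quadratic has its vertex at $Z$, so it remains to check that it
vanishes at $X$. For $t=a$ this is the definition of $K$, for both types.
For $t>a$, \eqref{dQ} and \eqref{ode} give
\[
\frac d{dt}\bigl[NQ_t(X)\bigr]
=-M(b-qw)X'+\frac{M(t-w)(1+X)}{t+w}=0 .\qedhere
\]
\end{proof}

We now continue the family $(Q_t)$ beyond $[a,1]$. For $\rho>0$ let
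\[
P_\rho(x,y)=\frac q{2p}\rho^p-\frac q{p-1}\rho^{p-1}x
+\frac12\rho^{-q}(y^2-x^2).
\]
Then
\begin{equation}\label{P}
pP_\rho-x\partial_xP_\rho-y\partial_yP_\rho=\rho\,\partial_\rho P_\rho
=\frac q2\rho^{-q}\bigl[(x-\rho)^2-y^2\bigr].
\end{equation}
Also, $P_{x+y}(x,y)=(x+y)^{p-1}((p-1)y-x)/(p(p-1))$ is a multiple of
Burkholder's function for Theorem~\ref{thB}. The coefficient of $x$ in $Q_t$
is $-B$, where
\[
B=Kpk^{p-1}-Mk=qMZ/(p-1).
\]
Comparing coefficients, we see that
\begin{equation}\label{QP}
Q_t(x,y)=MZ^qP_Z(x,y)-M(1-t)y+\text{const}.
\end{equation}

\emph{Left continuation (type I only).} In this case
$Z(a)=X(a)=\kappa+a$. Put $\lambda=M(a)X(a)^q$. For $\tau<a$ such that
$\rho=X(a)+\tau-a$ is positive, set
\[
Q_\tau(x,y)=Q_a(x,y)+\lambda\bigl[P_\rho(x,1-y)-P_{X(a)}(x,1-y)\bigr],
\qquad(\xi,\eta)=(\rho,1).
\]

\emph{Right continuation (admissible solutions only).} Put
$\mu=M(1)Z(1)^q$. For $\tau>1$ and $\rho=Z(1)+\tau-1$, set
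\[
Q_\tau(x,y)=Q_1(x,y)+\mu\bigl[P_\rho(x,y)-P_{Z(1)}(x,y)\bigr],
\qquad(\xi,\eta)=(\rho,0).
\]

Every member of the family has the form
\[
Q_\tau=A-Bx-\Gamma y+\frac M2(y^2-x^2)
\]
with $M>0$ and $B>0$, and $\Gamma=0$ for $\tau\ge1$. By \eqref{dQ} and
\eqref{P},
\begin{equation}\label{dQ2}
\partial_\tau Q_\tau=\omega\bigl[(x-\xi)^2-(y-\eta)^2\bigr]
\qquad\text{with }\omega=\omega(\tau)>0 .
\end{equation}
In particular, $B'=2\omega\xi>0$. Let $B_0$ be the limit of $B$ at the left
end of the parameter interval. Then $B_0=0$ for type I, and
$B_0=B(a)=\alpha aM(a)$ for type II.

Both $\xi+\eta$ and $\xi-\eta$ strictly increase with $\tau$. Indeed, on
$[a,1]$ they equal $X+1$ and $k+t-1$, and at $\tau=1$ they can only jump
upwards, by \eqref{adm}. So the wedges
\[
D_\tau=\{(x,y)\in S:x+|y-\eta|<\xi\}
\]
increase. Let $\tau(x,y)=\inf\{\tau:(x,y)\in D_\tau\}$. If there is no such
$\tau$, which happens only in the non-admissible case, let $\tau(x,y)=1$.
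The special function is
\[
u(x,y)=Q_{\tau(x,y)}(x,y),\qquad(x,y)\in S .
\]
For type I, the value at $(0,1)$ is understood as a limit.

On $D_\sigma$, and on all of $S$ if $\sigma=1$ is the last index,
\eqref{dQ2} gives
\begin{equation}\label{rep}
u(x,y)=Q_\sigma(x,y)
-\int^\sigma\omega\,(\xi+\eta-x-y)_+(\xi-\eta-x+y)_+\,d\tau .
\end{equation}
The integral starts at the left end of the parameter interval. At a given
point, the integrand is smooth in $(x,y)$ for all but at most two values of
$\tau$. Its Lipschitz constant on $S$ is $O(\omega\xi)$, which is integrable
at the left end. Therefore $u$ is of class $C^1$, and
\begin{equation}\label{grad}
\nabla u(x,y)=(\nabla Q_\tau)(x,y)\qquad\text{with }\tau=\tau(x,y).
\end{equation}
On the two edges of $D_t$, $a\le t\le1$, we have $u=Q_t$. In particular,
$u$ is affine on the segments $F_tO_t$ and $T_tO_t$.

\begin{lemma}\label{lemN}
We have $Nu(x)=0$ for $0\le x\le X(1)$. If the solution is admissible, then
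$Nu\le0$ on $[0,\infty)$.
\end{lemma}

\begin{proof}
For $x=X(t)$, use \eqref{grad} and \eqref{NQ}. The case $x<X(a)$ occurs only
for type I. Then \eqref{NQ} and \eqref{P} give
$NQ_\tau(x)=\frac q2\lambda\rho^{-q}(x-\rho)^2$, and the index $\tau(x,1)$
corresponds to $\rho=x$.

Now let the solution be admissible. For $X(1)\le x\le Z(1)-1$ we have
$Nu(x)=NQ_1(x)\le0$ by \eqref{NQ}. For larger $x$, the index $\tau(x,1)$
corresponds to $\rho=x+1$. By \eqref{QP}, $Q_\tau-\mu P_\rho$ is a constant
independent of $\tau$, and $NP_\rho(\rho-1)=0$ by \eqref{P}. So $Nu$ is
constant on $[Z(1)-1,\infty)$.
\end{proof}

In the rest of this section the solution is admissible. For large $x$ we
have $u=\mu P_{x+y}(x,y)+\text{const}$, and hence
\begin{equation}\label{growth}
|u(x,y)|\le c(1+x)^p,\qquad|\nabla u(x,y)|\le c(1+x)^{p-1}\qquad
\text{on }S .
\end{equation}

\begin{lemma}\label{lemmaj}
We have $u(x,y)\ge1-Kx^p$ on $S$.
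\end{lemma}

\begin{proof}
Let $\phi=u+Kx^p-1$. For $c>0$ and $\theta=x/\rho$,
\[
\partial_x(cP_\rho+Kx^p)
=\rho^{p-1}\Bigl[Kp\,\theta^{p-1}
-\frac c{p-1}\bigl(q+(p-1)\theta\bigr)\Bigr].
\]
The ratio $\theta^{p-1}/(q+(p-1)\theta)$ strictly increases on $[0,1]$. By
\eqref{QP} and the tangency at $F_t$, the bracket vanishes when $c=MZ^q$ and
$\theta=k/Z$. Together with \eqref{grad}, this shows that $\phi_x$ has the
sign of
\[
\begin{array}{lll}
x/\rho-\kappa/X(a)&\text{ on $D_a$ for type I,}&\text{ where }\rho=x+1-y>0,\\
x-\kappa&\text{ on $D_a$ for type II,}&\\
x/\rho-k(1)/Z(1)&\text{ outside $D_1$,}&\text{ where }\rho=\max\{x+y,Z(1)\}.
\end{array}
\]
In the second line we used $x<\xi\le Z$. In particular, $\phi_x>0$ for large
$x$, so $\phi$ attains its minimum over $S$ at some point $(x,y)$. There
$\phi_y\le0$ unless $y=0$. We distinguish four cases.

Suppose that $(x,y)\in D_a$ and the data are of type I. Here
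$\phi_y=aM(a)-\lambda\rho^{-q}(1-y)$, so $y<1$. The sign of $\phi_x$ forces
$x=\rho\kappa/X(a)$, and hence $1-y=\rho a/X(a)<1$. But then
\[
\phi_y=aM(a)\bigl[1-(\rho/X(a))^{p-1}\bigr]>0,
\]
so this case cannot occur.

Suppose that $(x,y)\in D_a$ and the data are of type II. Then $x=\kappa$,
and $\phi=\frac12M(a)(y-1+a)^2\ge0$.

Suppose that $(x,y)$ lies on an edge of $D_t$, $a\le t\le1$. On the upper
edge $y>0$ and $\phi_y=M(y-1+t)\ge ML>0$, which is excluded. On the lower
edge $u=1-Kk^p-Kpk^{p-1}(x-k)$, so $\phi\ge0$ by the convexity of $x^p$.

Finally, suppose that $(x,y)\notin D_1$. Here $\phi_y=My$, so $y=0$. The
sign of $\phi_x$ then gives $(x,y)=F_1$, where $\phi=0$.
\end{proof}

For $x\in\cH$, let $\hat x$ denote any unit vector with $x=|x|\hat x$.

\begin{lemma}\label{lemtan}
Let $x,y,x',y'\in\cH$ satisfy $|y|\le1$, $|y'|\le1$ and
$|y'-y|\le|x'-x|$. Then
\begin{equation}\label{tan}
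u(|x'|,|y'|)\le u(|x|,|y|)+u_x\langle\hat x,x'-x\rangle
+u_y\langle\hat y,y'-y\rangle,
\end{equation}
where the derivatives are taken at $(|x|,|y|)$.
\end{lemma}

\begin{proof}
Consider the translated weak-type function
\[
E_\tau(x,y)=\begin{cases}(y-\eta)^2-x^2&\text{on }D_\tau,\\
\xi^2-2\xi x&\text{on }S\setminus D_\tau.\end{cases}
\]
Choose $\sigma>1$ so large that $D_\sigma$ contains $(|x|,|y|)$ and
$(|x'|,|y'|)$. Since $B'=2\omega\xi$, formula \eqref{rep} becomes
\[
u=\text{const}-B_0x+\frac{M(\sigma)}2(y^2-x^2)
+\int^\sigma\omega E_\tau\,d\tau .
\]
The functions $-x$ and $y^2-x^2$ clearly satisfy \eqref{tan}. So it suffices
to prove \eqref{tan} for $E_\tau$ when $(|x|,|y|)$ is not on an edge of
$D_\tau$. If this point lies outside $D_\tau$, the claim follows from the
inequality $E_\tau\le\xi^2-2\xi x$, which holds on all of $S$.

Suppose that the point lies in $D_\tau$. Put $h=|x'-x|$ and
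$d=\bigl||y|-\eta\bigr|$. The right-hand side of \eqref{tan} for $E_\tau$
equals $J-|x'|^2$, where
\[
J=d^2+2(|y|-\eta)\langle\hat y,y'-y\rangle+h^2 .
\]
Since $|y'-y|\le h$, $\eta\ge0$ and $|y'|\ge\langle\hat y,y'\rangle$, we
have
\[
J\ge(|y'|-\eta)^2\qquad\text{and}\qquad J\ge(h-d)^2 .
\]
If $|x'|\le\xi$, then $E_\tau(|x'|,|y'|)\le(|y'|-\eta)^2-|x'|^2$, and the
first bound applies. If $|x'|>\xi$, then
$E_\tau(|x'|,|y'|)=(|x'|-\xi)^2-|x'|^2$. In this case the second bound
applies, because $h-d\ge|x'|-|x|-d>|x'|-\xi$.
\end{proof}

\begin{lemma}\label{lemdrift}
We have $u_x\le0$ on $S$. For type II, also $u_x+\alpha u_y\le0$.
\end{lemma}

\begin{proof}
By \eqref{grad}, $u_x=-B-Mx\le-B_0\le0$. For type II we have
$B_0=\alpha aM(a)$, so it is enough to show that $u_y\le aM(a)$. If
$\tau(x,y)=t\le1$, then $u_y\le tM(t)$, and $tM(t)$ is non-increasing since
$L\le t$. If $\tau(x,y)>1$, then $u_y\le M(1)$.
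\end{proof}

\section{The proofs of the inequalities}\label{s4}

Let $u$ come from an admissible solution. Use type I if $f$, $g$ are
martingales or if $\alpha=0$, and type II in the setting of
Theorem~\ref{sub}(i). We will show that
\begin{equation}\label{goal}
\E(g_n^*)^p\le K\,\E|f_n|^p,\qquad n\ge0 .
\end{equation}
By \eqref{Cp} and \eqref{Klim}, this yields all the upper bounds in
Theorems~\ref{main} and~\ref{sub}. We may assume that $\|f\|_p<\infty$. Then
each $g_n$ lies in $L^p$, as $|dg_j|\le|df_j|$. A scalar $f$ is identified
with a multiple of a fixed unit vector of $\cH$, which serves as $\hat x$.

The function $u$ lives only on the strip, while $g$ may jump over its
previous maximum. To deal with this we pass to a minimum. Fix
$\varepsilon\in(0,1)$ and put
\[
U(x,y,z)=z^p\bigl[u(x/z,y/z)-\varepsilon\bigr],\qquad
x\ge0,\quad0\le y\le z,\quad z>0 .
\]
By Lemmas~\ref{lemN} and~\ref{lemmaj},
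\begin{equation}\label{Uprop}
U_z(x,z,z)<0,\qquad U(x,y,z)\ge(1-\varepsilon)z^p-Kx^p .
\end{equation}
For $x,y\in\cH$ and $z>0$ define
\[
V(x,y,z)=\min\{U(|x|,v,\zeta):|y|\le v\le\zeta,\ \zeta\ge z\}.
\]
By \eqref{Uprop} and \eqref{growth}, the minimum is attained, every
minimizer satisfies $\zeta\le c(|x|+|y|+z)$, and $V$ is continuous.
Moreover,
\begin{equation}\label{Vprop}
V(x,y,z)=V(x,y,z\vee|y|)\ge(1-\varepsilon)(z\vee|y|)^p-K|x|^p .
\end{equation}
Let $(v,\zeta)$ be the lexicographically smallest minimizer; it is a Borel
function of $(x,y,z)$. The first inequality in \eqref{Uprop} forces
$v<\zeta$. Consequently $U_y\ge0$ at $(|x|,v,\zeta)$, with equality if
$v>|y|$.

We claim that if $|y'-y|\le|x'-x|$, then
\begin{equation}\label{Vtan}
V(x',y',z)\le V(x,y,z)+U_x\langle\hat x,x'-x\rangle
+U_y\langle\hat y,y'-y\rangle,
\end{equation}
with the derivatives taken at $(|x|,v,\zeta)$. Suppose first that $(x',y')$
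is close to $(x,y)$. If $v=|y|$, use $(|y'|,\zeta)$ as a competitor in the
definition of $V(x',y',z)$ and apply Lemma~\ref{lemtan}. If $v>|y|$, use the
competitor $(v,\zeta)$ and apply the same lemma with the second variable
held fixed. Thus \eqref{Vtan} holds locally around every point.

It follows that the restriction of $V(\cdot,\cdot,z)$ to the line through
$(x,y)$ and $(x',y')$ is continuous and has a local affine upper support at
each point. Such a function is concave, so its local supports are global.
This proves \eqref{Vtan}.

Now fix $\delta>0$ and let $z_n=\delta\vee g_n^*$. For $n\ge1$,
\eqref{Vprop} and \eqref{Vtan} give
\[
V(f_n,g_n,z_n)\le V(f_{n-1},g_{n-1},z_{n-1})
+U_x\langle\hat f_{n-1},df_n\rangle+U_y\langle\hat g_{n-1},dg_n\rangle .
\]
The coefficients are $\F_{n-1}$-measurable, and all the terms are integrable
by \eqref{growth} and H\"older's inequality. For martingales, the last two
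terms have conditional mean zero. In the submartingale case, since
$U_y\ge0$, the conditional mean of their sum is at most
\[
(U_x+\alpha U_y)\,\E(df_n|\F_{n-1}),
\]
which is non-positive by Lemma~\ref{lemdrift}.

For the initial value, apply \eqref{Vtan} at $(0,0,\delta)$, with $\hat x$
pointing along $f_0$ and $\hat y$ opposite to $g_0$. Since $U_x\le0\le U_y$,
we get $V(f_0,g_0,z_0)\le V(0,0,\delta)\le\delta^pu(0,0)$. Hence, by
\eqref{Vprop},
\[
(1-\varepsilon)\E(g_n^*)^p-K\E|f_n|^p\le\delta^pu(0,0).
\]
Letting $\delta\to0$ and $\varepsilon\to0$ yields \eqref{goal}.

\section{Sharpness}\label{s5}

Let $\cM$ be the class of real martingale pairs $(f,g)$ of finite length,
starting from $(0,0)$, with the following property. Given the past, each
step $(df_n,dg_n)$ takes at most two values, both on the line $y=x$ or both
on the line $y=-x$. By inserting null steps, one can turn $g$ into a $\pm1$
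transform of $f$ with alternating signs.

Assume that $\|g^*\|_p\le C\|f\|_p$ on $\cM$. We will prove that
$C\ge C_p$. Fix $K_0>C^p$. Following Burkholder \cite{B97}, define on
$\mathbb R^2$
\[
W(x,y)=\sup_{(f,g)\in\cM}
\E\Bigl[\bigl(1\vee\max_n|y+g_n|\bigr)^p-K_0|x+f_\infty|^p\Bigr],
\]
where $f_\infty$ is the terminal value of $f$. We have
\[
\bigl\|1\vee\max_n|y+g_n|\bigr\|_p\le1+|y|+C|x|+C\|x+f_\infty\|_p .
\]
This and the null pair give
\begin{equation}\label{Wb}
1-K_0|x|^p\le W(x,y)\le c(1+|x|+|y|)^p .
\end{equation}
Splicing two pairs after a first step shows that $W$ is concave along every
line of slope $\pm1$. Clearly $W$ is even in $y$, and
$W(x,y)=y^pW(x/y,1)$ for $y\ge1$.

\begin{lemma}\label{lemW}
The function $W$ is differentiable and satisfies $NW=0$. For every $s>p$,
\begin{equation}\label{axis}
(s-p)\,W(s,0)\ge s\,W(s-1,1).
\end{equation}
\end{lemma}

\begin{proof}
The first term in the definition of $W$ is convex in $y$. Also,
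$|x+h|^p+|x-h|^p\le2|x|^p+2|h|^p$. Therefore
\begin{equation}\label{semi}
W(x+h,y+j)+W(x-h,y-j)\ge2W(x,y)-2K_0|h|^p .
\end{equation}
Together with concavity, this shows that $W$ has two-sided derivatives along
both diagonals.

We now argue as in \cite{BKK}. Take diagonal coordinates $(r_1,r_2)$ centred
at a given point. Subtract from $W$ the affine function with the same value
and the same diagonal derivatives there, and call the difference $\psi$. By
separate concavity and \eqref{semi},
\[
2\psi(r_1,r_2)\le2\psi(r_1,0)+2\psi(0,r_2)-\psi(r_1,-r_2)-\psi(-r_1,r_2)
\le o(|r|).
\]
Applying \eqref{semi} once more gives the matching lower bound. So $W$ is
differentiable. Euler's identity on $\{y\ge1\}$ now gives $NW=0$, and
evenness gives $W_y(x,0)=0$.

Put $\phi(\rho)=W(\rho,0)$. For $\rho\ge s$ and $\theta=\rho/s$, concavity
along the line of slope $-1$ yields
\[
\theta^pW(s-1,1)=W(\rho-\theta,\theta)\le\phi(\rho)-\theta\phi'(\rho).
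\]
Equivalently, $(\rho^{-s}\phi)'\le-s^{1-p}\rho^{p-s-1}W(s-1,1)$. By
\eqref{Wb}, $\rho^{-s}\phi(\rho)\to0$ as $\rho\to\infty$. Integration over
$[s,\infty)$ gives \eqref{axis}.
\end{proof}

\begin{lemma}\label{lemlow}
For $p-1<x\le1$ we have
\[
C\ge p^*\,\frac{x+3-2p}{1+x^2-2(p-1)x}.
\]
In particular, $C\ge p^*$.
\end{lemma}

\begin{proof}
Let $s=x+1$, $v=W(x,1)$ and $W_\pm=(W_x\pm W_y)(x,1)$. The identity $NW=0$
reads $sW_+=2pv+(1-x)W_-$. By concavity and \eqref{axis},
\[
W_-\ge W(s,0)-v\ge\frac{pv}{s-p}.
\]
Hence $W_+\ge v/d$, where $d=s(s-p)/(p(x+3-2p))>0$. Concavity along the line
of slope $1$ now gives
\[
1-K_0|x-d|^p\le W(x-d,1-d)\le v-dW_+\le0 .
\]
It remains to compute $x-d=(1+x^2-2(p-1)x)/(p^*(x+3-2p))$ and to let
$K_0\downarrow C^p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}{\rm(iii)}]
By Section~\ref{s4} we may take $C=C_p$. For $p<3/2$, the number
$x=p-1+\sqrt{2q}-q$ lies in $(p-1,1)$. With this $x$, Lemma~\ref{lemlow}
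gives $C_p\ge p^*/(2\sqrt{2q}-2q)$, which is the claim.
\end{proof}

Now suppose that $C<C_p$, and choose $K_0$, $K$ with
\[
C^p<K_0<K<C_p^p .
\]
By Lemma~\ref{lemlow}, $K>(p^*)^p$. Let $\Lambda=\{G=K\}\cap\cT$ be the arc
from Lemma~\ref{lemG}(iv). By \eqref{Cp}, none of its points is admissible.
We will slide the corresponding type I functions $u$ along $\Lambda$ and
compare them with $W$. For $\sigma\in\Lambda$ and $\theta>0$, put
\[
\Delta=W-\theta u,\qquad
m(\sigma,\theta)=\min_{a\le t\le1}\min\{\Delta(O_t),\Delta(T_t)\}.
\]
By Lemma~\ref{lemode}, the function $m$ is continuous.

\begin{lemma}\label{touch}
If $\Delta(F_t)>0$ for all $t\in[a,1]$, then $m(\sigma,\theta)\ne0$.
\end{lemma}

\begin{proof}
Assume that $m(\sigma,\theta)=0$. The function $\Delta$ is differentiable,
and it is concave on the segments $F_tO_t$ and $T_tO_t$. By
Lemmas~\ref{lemN} and~\ref{lemW},
\begin{equation}\label{euler}
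X\Delta_x+\Delta_y=p\Delta\qquad\text{at }T_t .
\end{equation}
We show that $\Delta$ vanishes at none of the points $O_t$, $T_t$.

\emph{Step 1: the point $O_1$.} In this step $X$, $Z$, $M$ are evaluated at
$t=1$. Let $s=X+1$ and $R=(s,0)$. Then $s>p$ by Lemma~\ref{lemG}(ii). The
function $u$ equals $Q_1$ on the segment $T_1R$, and $u_y(R)=0$. So
$u(T_1)=u(R)-u_x(R)$. By \eqref{QP}, \eqref{P} and \eqref{NQ},
\begin{align*}
s\,u(T_1)-(s-p)u(R)&=(pQ_1-x\partial_xQ_1)(R)\\
&=\frac{qM}2\bigl[(s-Z)^2+1-(X-Z)^2\bigr]=qM(X+1-Z).
\end{align*}
This is positive, because the solution is not admissible. Combining it with
\eqref{axis}, we get $(s-p)\Delta(R)>s\Delta(T_1)\ge0$. Since $\Delta$ is
concave on $T_1R$ and $O_1$ is an interior point of this segment,
$\Delta(O_1)>0$.

\emph{Step 2: the points $O_t$, $a<t<1$.} Suppose that $\Delta(O_t)=0$.
Concavity on the two segments ending at $O_t$ gives $\Delta_x+\Delta_y<0$
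and $\Delta_x-\Delta_y\le0$ at that point. Hence
\[
2\frac d{dt}\Delta(O_t)=(\Delta_x+\Delta_y)X'+(\Delta_x-\Delta_y)(k'+1)<0,
\]
which contradicts $m(\sigma,\theta)=0$.

\emph{Step 3: the points $T_t$, $a<t\le1$.} Suppose that $\Delta(T_t)=0$.
Since $\Delta\ge0$ on the segment $T_aT_t$, we have $\Delta_x(T_t)\le0$. By
\eqref{euler}, $\Delta_x-\Delta_y=(1+X)\Delta_x\le0$ at $T_t$. Concavity
then gives $\Delta(O_t)\le0$, contrary to Steps 1 and 2.

\emph{Step 4: the point $T_a=O_a$.} If $\Delta(T_a)=0$, then
$\Delta_x(T_a)\ge0$. By \eqref{euler} and $X(a)\le1$, we have
$\Delta_x+\Delta_y=(1-X(a))\Delta_x\ge0$ at $T_a$. Concavity then gives
$\Delta(F_a)\le0$, contrary to the assumption.
\end{proof}

Let $\sigma_0$ and $\sigma_1$ be the ends of $\Lambda$ with $a<1/p$ and
$a>1/p$, respectively. For $\theta=1$ the assumption of Lemma~\ref{touch}
holds at every $\sigma\in\Lambda$, because
\[
W(F_t)\ge1-K_0k^p>1-Kk^p=u(F_t).
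\]

At $\sigma_0$ we have $k\ge\kappa>1/p^*$, so $u(F_t)<0$. Hence the
assumption holds there for all $\theta\ge1$. Furthermore,
\[
u(O_t)=u(F_t)-Kpk^{p-1}L<0,\qquad u(T_t)\le u(T_a)=u(O_a)<0,
\]
where we used $u_x=-B-Mx\le0$. Thus $m(\sigma_0,\theta)>0$ for large
$\theta$. By Lemma~\ref{touch} and continuity, first in $\theta$ and then in
$\sigma$, we obtain $m(\sigma_0,1)>0$ and then $m(\sigma_1,1)>0$.

At $\sigma_1$, however, $T_a=(1,1)$ and $F_a=(1-a,1-a)$. So concavity and
\eqref{euler} give
\[
0<\Delta(F_a)\le(1-pa)\,\Delta(T_a).
\]
Since $pa>1$, this means that $\Delta(T_a)<0$, a contradiction. Hence
$C\ge C_p$, and Theorem~\ref{main} is proved.

\begin{proof}[Sharpness in Theorem~\ref{sub}]
(ii) Let $(f,g)\in\cM$. Suppose that a step takes $f$ from $x>0$ to one of
the points $x_-<0$, $x_+>x$. Split it into two steps along the same
diagonal: first go to $0$ or $x_+$, and then from $0$ to $x_-$ or $x_+$.
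Treat $x<0$ symmetrically. This keeps $\|f\|_p$ and does not decrease
$\|g^*\|_p$. Now $f$ never jumps over $0$, so the martingale $g$ is
$0$-strongly subordinate to the non-negative submartingale $|f|$. Hence any
valid constant is at least $C_p$.

(i) We use the moves from the sharpness argument of \cite{O11}. Fix
$\beta>1/((\alpha+1)p)$ and a small $\varepsilon\in(0,\beta)$. Start at
$(1,1)$ and go to $(2,0)$ or $(0,2)$ with equal probabilities. In the first
case, stop. From a point $(0,z)$, move deterministically to
$(\varepsilon z,(1+\alpha\varepsilon)z)$, and then make a martingale step of
slope $-1$. With probability $\varepsilon/\beta$ this step leads to
$f=\beta z$, and we stop. Otherwise it leads to
$(0,(1+(\alpha+1)\varepsilon)z)$, and we repeat, at most $n$ times in all.

Then $f$ is a non-negative submartingale, $g$ is $\alpha$-strongly
subordinate to $f$, and $f^*\le2\vee\beta g^*$. Moreover,
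\[
\E(g^*)^p\ge
\bigl[(1-\varepsilon/\beta)(1+(\alpha+1)\varepsilon)^p\bigr]^n .
\]
For small $\varepsilon$ the right-hand side tends to infinity with $n$.
Hence $\|g^*\|_p\le C\|f^*\|_p$ can hold only if $C\ge1/\beta$. Now let
$\beta\downarrow1/((\alpha+1)p)$.
\end{proof}

\section{Inequalities for stochastic integrals}\label{s6}

Let $(\F_t)_{t\ge0}$ satisfy the usual conditions. Let $\mathsf X$ be a real
c\`adl\`ag semimartingale, let $\mathsf H$ be predictable with values in
$[-1,1]$, and put
\[
\mathsf Y_t=\mathsf H_0\mathsf X_0+\int_{(0,t]}\mathsf H_s\,d\mathsf X_s,
\qquad\mathsf Y^*=\sup_t|\mathsf Y_t|,\qquad
\|\mathsf X\|_p=\sup_t\|\mathsf X_t\|_p .
\]

\begin{theorem}
{\rm(i)} If $\mathsf X$ is a martingale and $1<p<2$, then
$\|\mathsf Y^*\|_p\le C_p\|\mathsf X\|_p$.

{\rm(ii)} If $\mathsf X$ is a non-negative submartingale and $5/3\le p<2$,
then $\|\mathsf Y^*\|_p\le2p\|\mathsf X\|_p$.

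\noindent Both constants are optimal.
\end{theorem}

\begin{proof}
Suppose first that $\mathsf H$ is a predictable step process with
deterministic jump times. Sample $\mathsf X$ and $\mathsf Y$ on a finite
grid containing these times, and apply Theorem~\ref{main}, or
Theorem~\ref{sub} with $\alpha=1$. Refining and extending the grid gives the
claim, by right-continuity.

By the dominated convergence theorem for stochastic integrals
\cite[Chapter IV]{Pr} and Fatou's lemma, the class of $[-1,1]$-valued
integrands for which the claim holds is closed under pointwise limits. A
monotone class argument shows that it contains all predictable
$[-1,1]$-valued processes.

The pairs used in Section~\ref{s5} for Theorem~\ref{main}, and for
Theorem~\ref{sub}(i) with $\alpha=1$, are $\pm1$ transforms. Viewed as step
processes, they show that the constants are optimal.
\end{proof}

\begin{thebibliography}{99}

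\bibitem{BKK} J.~M. Ball, B. Kirchheim and J. Kristensen, Regularity of
quasiconvex envelopes, \emph{Calc. Var. Partial Differential Equations}
\textbf{11} (2000), 333--359.

\bibitem{B84} D.~L. Burkholder, Boundary value problems and sharp
inequalities for martingale transforms, \emph{Ann. Probab.} \textbf{12}
(1984), 647--702.

\bibitem{B91} D.~L. Burkholder, Explorations in martingale theory and its
applications, in: \emph{Lecture Notes in Math.} \textbf{1464}, Springer,
1991, 1--66.

\bibitem{B94} D.~L. Burkholder, Strong differential subordination and
stochastic integration, \emph{Ann. Probab.} \textbf{22} (1994), 995--1025.

\bibitem{B97} D.~L. Burkholder, Sharp norm comparison of martingale maximal
functions and stochastic integrals, in: \emph{Proc. Sympos. Appl. Math.}
\textbf{52}, Amer. Math. Soc., 1997, 343--358.

\bibitem{Choi} C. Choi, A submartingale inequality, \emph{Proc. Amer. Math.
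Soc.} \textbf{124} (1996), 2549--2553.

\bibitem{O09} A. Os\k{e}kowski, Sharp maximal inequality for martingales and
stochastic integrals, \emph{Electron. Commun. Probab.} \textbf{14} (2009),
17--30.

\bibitem{O11} A. Os\k{e}kowski, Sharp maximal inequalities for the moments
of martingales and non-negative submartingales, \emph{Bernoulli}
\textbf{17} (2011), 1327--1343; arXiv:1201.1089.

\bibitem{O11b} A. Os\k{e}kowski, Maximal inequalities for continuous
martingales and their differential subordinates, \emph{Proc. Amer. Math.
Soc.} \textbf{139} (2011), 721--734.

\bibitem{Obook} A. Os\k{e}kowski, \emph{Sharp Martingale and Semimartingale
Inequalities}, Monografie Matematyczne \textbf{72}, Birkh\"auser, 2012.

\bibitem{O13} A. Os\k{e}kowski, A sharp maximal inequality for continuous
martingales and their differential subordinates, \emph{Czechoslovak Math.
J.} \textbf{63} (2013), 1001--1018.

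\bibitem{Pr} P. Protter, \emph{Stochastic Integration and Differential
Equations}, 2nd ed., Springer, 2004.

\bibitem{V} V. Vasyunin, Some extremal problems for martingale transforms,
II and III, arXiv:2507.09332 and arXiv:2609.12719.

\bibitem{VZ} V. Vasyunin and P. Zatitskii, Some extremal problems for
martingale transforms, I, arXiv:2401.00053.

\end{thebibliography}

\end{document}
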